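\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On higher-order Sobolev spaces of measures on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the completion of the polynomials in the Sobolev norm
$\big(\sum_{j<k}\int|f^{(j)}|^p\,d\mu+\int|f^{(k)}|^p\,d\nu\big)^{1/p}$.
Here $k\geq1$, $1<p<\infty$, and $\mu,\nu$ are arbitrary finite measures with compact supports $\supp\nu\subset\supp\mu\subset\R$. The measures determine $k$ nested families of disjoint intervals, one for each derivative. The only condition on an element of the completion is that each component be a primitive of the next one on the intervals of the corresponding family. For $k\geq 2$, earlier descriptions needed regularity hypotheses on the measures, even when $\mu=\nu$ is given by a weight. We deduce an exact criterion for the occurrence of jumps and an extension of Hamza's closability theorem to all orders. The main tool is a higher-order substitute for the absolute value, with pointwise bounds, which we construct by total positivity. An example shows that the description fails when $f$ and $f'$ carry different weights.
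\end{abstract}

\maketitle

\tableofcontents

\section{Background and introduction}\label{SEC1}

A Sobolev norm can be written down for any measures, but it is much harder to say what its completion is. Let $\mu_0,\dots,\mu_k$ be finite measures with compact support on the line, and consider
\begin{equation}\label{EQ1}
\Big(\sum_{j=0}^k\int|f^{(j)}|^p\,d\mu_j\Big)^{1/p}
\end{equation}
for polynomials $f$. For $p=2$ the completion is the space spanned by the Sobolev orthogonal polynomials. For $k=2$ it is the energy space of a beam whose cross-section may degenerate. Its elements are strings $(F_0,\dots,F_k)$ with $F_j\in L^p(\mu_j)$. Where the measures are thin enough, the components of such a string become independent of each other. The problem is to find where, and in what sense, $F_j$ is still the derivative of $F_{j-1}$.

The first-order case is well understood. Hamza's theorem \cite{H75}, see \cite[Theorem~3.1.6]{FOT}, says that $\int|f'|^2d\nu$ is closable exactly when $\nu=w\,dt$ and $w$ vanishes almost everywhere outside the largest open set on which $1/w$ is locally integrable. First-order spaces of general weights and measures are studied in \cite{CS94,BBS97,Lo14}. Li and Ying \cite{LY17} describe all regular strongly local Dirichlet forms on the line by intervals with scale functions. They find the closure of $C_c^\infty$ in such a form by merging intervals along which the scale is summable. A basic advantage of the first order is that taking the absolute value of a function, or truncating it, does not increase its norm.

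For $k\geq2$ this advantage is lost, and much less is known. Rodr\'iguez, \'Alvarez, Romera and Pestana posed the problem of identifying the completion for general measures; see \cite{RARP1,RARP2} and \cite[\S1]{RS08}. They define a Sobolev space by pasting derivatives across isolated singular points of the weights. For several classes of measures this space is the completion \cite{RARP2,R03}. Bo{\l}botowski \cite{B19} considered one arbitrary weight $w$ on all derivatives, subject to Hamza's condition, and asked when the elements of the completion can jump at a given point. He gave an integral condition which forces continuity, and proved that it is necessary if $w$ degenerates monotonically. He also showed by an example that it is not necessary in general. To our knowledge, no description of the completion was available for an arbitrary weight, even for $k=p=2$.

In this paper we solve the problem for all $k$ and all $1<p<\infty$ when
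\[
\mu_0=\dots=\mu_{k-1}=\mu,\qquad \mu_k=\nu,\qquad \supp\nu\subset\supp\mu .
\]
Nothing else is assumed. In particular, we cover the usual weighted Sobolev space of an arbitrary measure, where $\mu=\nu$. The answer, Theorem~\ref{THM21}, is that each component is absolutely continuous, with the next one as its derivative, on certain intervals, and that there are no further conditions. These intervals may cross Cantor sets of singular points, so they cannot be found by pasting at isolated points.

The proof is by duality, a method already used for this problem in \cite{B19}. The difficulty is that duality bounds $\int v\,dt$, whereas absolute continuity requires a bound for $\int|v|\,dt$. To pass from one to the other we construct a function $u\geq|v|$ whose derivatives are controlled \emph{pointwise} by those of $v$ (Lemma~\ref{LMmaj}). Nonnegative majorants with controlled unweighted norm are known in higher-order Sobolev spaces, see \cite{PS18}, but an arbitrary measure calls for a pointwise estimate.

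Section~\ref{SEC2} contains the representation theorem and its proof. In \S\ref{SEC3} we give a series test which shows how the intervals of one order merge into those of the next. We then settle the question of jumps (Corollary~\ref{CORjump}) and extend Hamza's theorem (Theorem~\ref{THMHamza}). In \S\ref{SEC4} we show that the hypothesis of a common measure on the lower derivatives cannot be dropped. We do not describe the completion for unrestricted $\mu_0,\dots,\mu_k$.

\subsection*{Notations}

Throughout, $1<p<\infty$ and $q=p/(p-1)$. The finite positive Borel measures $\mu,\nu$ satisfy $\supp\nu\subset\supp\mu\subset I=[a,b]$. The densities of their absolutely continuous parts are $w_\mu$ and $w_\nu$, and $0^{1-q}=\infty$. The abbreviation `a.e.' refers to Lebesgue measure $dt$ unless another measure is named. Functions are real, and functions of bounded variation are taken right-continuous. A function is locally absolutely continuous on an interval $J$ if it is absolutely continuous on every compact subinterval. Thus it matters whether an endpoint belongs to $J$.

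For $m\geq0$ put $X_m=L^p(\mu)^m\times L^p(\nu)$, with
\[
\|F\|_m^p=\sum_{i<m}\int|F_i|^p\,d\mu+\int|F_m|^p\,d\nu .
\]
We identify $v\in C^m(\R)$ with the string $(v,v',\dots,v^{(m)})\in X_m$. We write $\|v\|_{m,A}$ when both measures are restricted to $A$. The closure of the polynomials in $X_m$ is $H_m$. By Weierstrass' theorem it is also the closure of $C^m(\R)$.

\section{Representation of the completion}\label{SEC2}

\subsection{Main result}

For $m\geq0$ and $x\leq y$, write $x\sim_m y$ and $y\sim_m x$ if there is a constant $C$ such that
\begin{equation}\label{EQrel}
\int_x^y|v|\,dt\leq C\|v\|_m\qquad\text{for all polynomials }v .
\end{equation}
This is an equivalence relation whose classes are intervals. We call a class with more than one point an \emph{$m$-interval}. Let $O_m$ be the union of the interiors of the $m$-intervals, and put $O_{-1}=\emptyset$. Two facts will be used freely.
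\begin{itemize}
\item[\textbf{(P)}] Every nonempty open subinterval of an $m$-interval has positive $\mu$-measure.
\item[\textbf{(N)}] Every $m$-interval is contained in an $(m+1)$-interval.
\end{itemize}
Indeed, a $\mu$-null open interval is also $\nu$-null, so a smooth bump supported in it has norm zero. This gives \textbf{(P)}. Then \textbf{(N)} follows from
\[
\sup_{[x,y]}|v|\leq\int_x^y|v'|\,dt+\mu([x,y])^{-1/p}\|v\|_{L^p(\mu)},\qquad \|v'\|_m\leq\|v\|_{m+1}.
\]

\begin{theorem}\label{THM21}
Let $k\geq0$ and $F\in X_k$. Then $F\in H_k$ if and only if its components have Borel representatives $u_0,\dots,u_k:\R\to\R$ such that, for every $1\leq j\leq k$ and every $(k-j)$-interval $J$,
\begin{equation}\label{EQadm}
u_{j-1}\text{ is locally absolutely continuous on }J\quad\text{and}\quad u_{j-1}'=u_j\ \text{ a.e.\ on }J .
\end{equation}
Moreover, for any such representatives and any polynomials $f_n\to F$ in $X_k$,
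\begin{equation}\label{EQconv}
\int_x^y|f_n-u_0|\,dt\to0\qquad\text{whenever }x<y\text{ and }x\sim_k y .
\end{equation}
\end{theorem}

The intervals can be found by testing a single linear functional.

\begin{proposition}\label{PROtest}
Let $x<y$. Then $x\sim_m y$ if and only if $|\int_x^yv\,dt|\leq C\|v\|_m$ for some $C$ and all polynomials $v$.
\end{proposition}

\begin{remark}
Some comments may help in reading these statements.
\begin{itemize}
\item[(1)] The $0$-intervals are the classical ones: $x\sim_0y$ if and only if $\int_x^yw_\nu^{1-q}dt<\infty$. A corresponding test for $m\geq1$ is Theorem~\ref{THMseries}.
\item[(2)] The $m$-intervals do not depend on $k$. The component $F_k$ is tied to $F_{k-1}$ on the $0$-intervals, $F_{k-1}$ is tied to $F_{k-2}$ on the larger $1$-intervals, and so on.
\item[(3)] Suppose that $p=2$ and that $\|\cdot\|_m$ is a norm on the polynomials, and let $Q_n$ be the corresponding orthonormal polynomials. Then Proposition~\ref{PROtest} says that $x\sim_my$ if and only if $\sum_n(\int_x^yQ_n\,dt)^2<\infty$. The terms of this series are computed from the moments of $\mu$ and $\nu$.
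\end{itemize}
\end{remark}

\subsection{A pointwise majorant}

No measures appear in this subsection.

\begin{lemma}\label{LMmaj}
Let $m\geq1$ and let $Q$ be a compact interval. There is a constant $C=C(m,|Q|)$ with the following property. Let $v\in C^m(\R)$ be piecewise polynomial, with finitely many pieces, and zero outside $Q$. For every $\eta>0$ there is $u\in C^{m-1}(\R)$, zero outside $Q$ and with $u^{(m-1)}$ Lipschitz, such that $u\geq|v|$,
\[
|u^{(i)}|\leq C\Big(\eta+\sum_{l=i}^{m-1}|v^{(l)}|\Big)\ \text{ everywhere for }0\leq i<m,
\qquad |u^{(m)}|\leq 3^m|v^{(m)}|\ \text{ a.e.}
\]
\end{lemma}

A matrix is \emph{totally nonnegative} (TN) if all its minors are nonnegative, and \emph{strictly totally positive} if they are all positive. A family $(b_1,\dots,b_N)$ of functions is TN if the matrix $(b_\alpha(t_j))$ is TN for all $t_1<\dots<t_r$. We need four classical facts. The first three can be found in \cite[Chapters 1 and 2]{P10}, and the last is the piecewise linear case of \cite{dB76}.
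\begin{itemize}
\item[(T1)] A product of TN matrices is TN (the Cauchy--Binet formula).
\item[(T2)] Every TN matrix is a limit of strictly totally positive matrices (Whitney).
\item[(T3)] If all minors with consecutive rows and consecutive columns are positive, then all minors are positive (Fekete).
\item[(T4)] The hat functions $s\mapsto(1-|s-\gamma|)_+$, $\gamma\in\mathbb Z$, form a TN family.
\end{itemize}

The next lemma concerns the usual integral recursion for B-splines. We include a proof because we apply it to arbitrary TN families. Call a function or a sequence \emph{unimodal} if it is first nondecreasing and then nonincreasing.

\begin{lemma}\label{LMTN}
Let $(b_1,\dots,b_N)$ be a TN family of bounded Borel functions which vanish outside $Q$ and have integrals $m_\alpha>0$. Put
\[
\theta_\alpha(t)=\frac1{m_\alpha}\int_{-\infty}^tb_\alpha\,ds,\qquad B_\alpha=\theta_\alpha-\theta_{\alpha+1}.
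\]
For a sequence $(a_0,\dots,a_N)$ with $a_0=a_N=0$, put
\[
G[a]=\sum_{\alpha=1}^{N-1}a_\alpha B_\alpha=\sum_{\alpha=1}^N(a_\alpha-a_{\alpha-1})\theta_\alpha .
\]
Then $(B_1,\dots,B_{N-1})$ is TN. If $a$ is unimodal, then so is $G[a]$.
\end{lemma}

\begin{proof}
Fix $-\infty=t_0<t_1<\dots<t_r<t_{r+1}=\infty$ and let $M_{\alpha l}=\theta_\alpha(t_l)-\theta_\alpha(t_{l-1})$. The matrix $M$ has row sums $1$. It is TN, since its minors are integrals of minors of $(b_\alpha/m_\alpha)$. The numbers $\theta_\alpha(t_j)$ are the partial row sums of $M$, so $(B_\alpha(t_j))$ is a linear function of $M$. By (T2), and after normalizing the rows, we may assume that $M$ is strictly totally positive.

Consider the minor of $(B_\alpha(t_j))$ with rows $\alpha,\dots,\alpha+s-1$ and columns $j_1<\dots<j_s$. It equals the determinant with the rows
\[
\big(\theta_\beta(t_{j_1}),\dots,\theta_\beta(t_{j_s}),1\big),\qquad \alpha\leq\beta\leq\alpha+s,
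\]
as one sees by subtracting from each row the following one. If we instead subtract from each column the preceding one, the columns become sums over successive nonempty blocks of columns of $M$. Hence the determinant is a nonempty sum of minors of $M$, and it is positive. Now (T3) gives the first assertion.

If $a$ is unimodal, then $G[a]'=P-R$ a.e., where $P$ and $R$ are nonnegative combinations of the $b_\alpha$ with $\alpha\leq\alpha_0$ and with $\alpha>\alpha_0$, respectively. For $s<t$ we have $P(s)R(t)\geq P(t)R(s)$. So $P-R$ cannot be negative at $s$ and positive at $t$, and $G[a]$ is unimodal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LMmaj}]
Assume that $v\not\equiv0$. For $i=m,m-1,\dots,0$ we construct a TN family $(b^i_\alpha)_\alpha$ as in Lemma~\ref{LMTN}, such that $v^{(i)}=\sum_\alpha\pm b^i_\alpha$ for suitable signs. Put
\[
S_i=\sum_\alpha b^i_\alpha,\qquad
E_i(t)=\sum_\alpha\min\Big\{\int_{-\infty}^tb^i_\alpha\,ds,\ \int_t^\infty b^i_\alpha\,ds\Big\}.
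\]
We shall have $S_m=|v^{(m)}|$, $E_m\leq\eta$ and, for $1\leq i\leq m$,
\begin{gather}
(b^{i-1}_\gamma)'=\sum_\alpha d_{\gamma\alpha}b^i_\alpha\ \text{ a.e.},\qquad\text{with }\ \sum_\gamma|d_{\gamma\alpha}|\leq3\ \text{ for each }\alpha,\label{EQa}\\
E_{i-1}\leq e^2|Q|\,S_{i-1},\label{EQb}\\
S_{i-1}\leq|v^{(i-1)}|+2E_i.\label{EQc}
\end{gather}
Then $u=S_0$ has the required properties. Indeed, $u\geq|v|$, and \eqref{EQa} gives $|u^{(i)}|\leq3^iS_i$. The bounds for $S_i$ follow from \eqref{EQb} and \eqref{EQc} by downward induction.

To begin, cut $Q$ into finitely many half-open intervals, on each of which $v^{(m)}$ does not change sign and $\int|v^{(m)}|\,dt\leq\eta$. Let the $b^m_\alpha$ be the nonzero restrictions of $|v^{(m)}|$ to these intervals, ordered from left to right. This family is TN, and $E_m\leq\eta$.

Now suppose that $v^{(i)}=\sum_{\alpha=1}^N\epsilon_\alpha b_\alpha$ is given, with $i\geq1$ and $\epsilon_\alpha=\pm1$. We use the notation of Lemma~\ref{LMTN}. Put $c_\alpha=\sum_{\beta\leq\alpha}\epsilon_\beta m_\beta$. Since $v^{(i)}$ has integral zero,
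\[
c_0=c_N=0,\qquad |c_\alpha-c_{\alpha-1}|=m_\alpha,\qquad v^{(i-1)}=G[c].
\]

\medskip\noindent\textbf{Step 1:} Splitting the sequence $c$.

Call $\alpha$ \emph{slow} if $c_{\alpha-1}c_\alpha>0$ and $1/2\leq c_\alpha/c_{\alpha-1}\leq2$. Let $s_0=0$. Let $s_\alpha-s_{\alpha-1}$ be $|\log(c_\alpha/c_{\alpha-1})|$ if $\alpha$ is slow, and $2$ otherwise. For $\gamma\in\mathbb Z$ define
\[
\varphi_\gamma(\alpha)=(1-|s_\alpha-\gamma|)_+\quad(0<\alpha<N),\qquad\varphi_\gamma(0)=\varphi_\gamma(N)=0,
\]
and
\[
a^\gamma_\alpha=\varphi_\gamma(\alpha)|c_\alpha|,\qquad b^{i-1}_\gamma=G[a^\gamma].
\]
Discard those $b^{i-1}_\gamma$ which vanish identically. The remaining ones are continuous, vanish outside $Q$, and form a TN family by (T1), (T4) and Lemma~\ref{LMTN}.

Suppose that $\varphi_\gamma$ is positive at two indices $\alpha<\beta$. Then $s_\beta-s_\alpha<2$, so $\alpha+1,\dots,\beta$ are slow and
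\begin{equation}\label{EQratio}
e^{-2}\leq c_\beta/c_\alpha\leq e^2 .
\end{equation}
In particular, $c$ has constant sign on the support of $\varphi_\gamma$. Since $\sum_\gamma\varphi_\gamma(\alpha)=1$ for $0<\alpha<N$, we obtain $v^{(i-1)}=\sum_\gamma\pm b^{i-1}_\gamma$ and $S_{i-1}=G[|c|]$.

\medskip\noindent\textbf{Step 2:} Proof of \eqref{EQa}.

Here $d_{\gamma\alpha}=(a^\gamma_\alpha-a^\gamma_{\alpha-1})/m_\alpha$. If $\alpha$ is not slow, then
\[
\sum_\gamma|a^\gamma_\alpha-a^\gamma_{\alpha-1}|\leq|c_\alpha|+|c_{\alpha-1}|\leq3m_\alpha .
\]
If $\alpha$ is slow, let $\kappa=\min(|c_\alpha|,|c_{\alpha-1}|)$. Then $s_\alpha-s_{\alpha-1}\leq m_\alpha/\kappa$, and the same sum is at most
\[
m_\alpha+\kappa\sum_\gamma|\varphi_\gamma(\alpha)-\varphi_\gamma(\alpha-1)|\leq m_\alpha+2\kappa(s_\alpha-s_{\alpha-1})\leq3m_\alpha .
\]

\medskip\noindent\textbf{Step 3:} Proof of \eqref{EQb} and \eqref{EQc}.

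The sequence $\varphi_\gamma$ is unimodal. Hence $G=G[\varphi_\gamma]$ is a nonnegative unimodal function which vanishes outside $Q$, and so
\[
\min\Big\{\int_{-\infty}^tG\,ds,\ \int_t^\infty G\,ds\Big\}\leq|Q|\,G(t).
\]
By \eqref{EQratio}, $\kappa_\gamma G\leq b^{i-1}_\gamma\leq e^2\kappa_\gamma G$ for some $\kappa_\gamma>0$. Summing over $\gamma$ gives \eqref{EQb}.

Finally, fix $t$. Since $B_\alpha\geq0$, the numbers $\theta_\alpha(t)$ do not increase with $\alpha$. Let $n$ be the number of those which are at least $1/2$. For either of the sequences $a=c$ and $a=|c|$ we have
\[
|G[a](t)-a_n|\leq\sum_{\alpha=1}^Nm_\alpha\,|\theta_\alpha(t)-1_{\{\alpha\leq n\}}|=E_i(t).
\]
Therefore $S_{i-1}(t)\leq|c_n|+E_i(t)\leq|v^{(i-1)}(t)|+2E_i(t)$, which is \eqref{EQc}.
\end{proof}

\subsection{Fluxes}

We turn to the dual objects. For a beam they are the load, the shear force and the bending moment.

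\begin{definition}
An \emph{$m$-flux} is a string $\tau=(\tau_0,\dots,\tau_m)$ of compactly supported functions of bounded variation with the following property. With $\tau_{m+1}=0$, the measures
\begin{equation}\label{EQflux}
\lambda_i=d\tau_{i+1}+\tau_i\,dt\qquad(0\leq i\leq m)
\end{equation}
have the form $\lambda_i=g_i\mu$ for $i<m$ and $\lambda_m=g_m\nu$, where $g\in X_m^*=L^q(\mu)^m\times L^q(\nu)$. We call $\tau_0$ the \emph{source} and $g$ the \emph{density} of $\tau$.
\end{definition}

Clearly the tail $(\tau_j,\dots,\tau_m)$ of an $m$-flux is an $(m-j)$-flux. For $j\geq1$ the function $\tau_j$ can jump only at atoms of $\mu$.

\begin{lemma}\label{LMflux}
Let $\tau$ be an $m$-flux.
\begin{itemize}
\item[(1)] If $u\in W^{m,\infty}_{\rm loc}(\R)$, then $\int u\tau_0\,dt=\sum_{i=0}^m\int u^{(i)}d\lambda_i$.
\item[(2)] If $\chi$ has compact support and bounded variation, and $|d\chi|\leq C\mu$, then $\chi\tau$ is an $m$-flux.
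\item[(3)] $\tau$ vanishes on every $\mu$-null open interval.
\end{itemize}
Conversely, let $h$ have compact support and bounded variation, and let $g\in X_m^*$ satisfy $\int vh\,dt=\langle v,g\rangle$ for all polynomials $v$. Then there is an $m$-flux with source $h$ and density $g$.
\end{lemma}

\begin{proof}
Whenever \eqref{EQflux} holds for $i<m$, the product rule gives
\begin{equation}\label{EQprod}
d\Big(\sum_{i=1}^m\tau_iu^{(i-1)}\Big)=\sum_{i<m}u^{(i)}\lambda_i+(u^{(m)}\tau_m-u\tau_0)\,dt .
\end{equation}
Integration over $\R$ proves (1). The measures attached to $\chi\tau$ are $\chi(\cdot-)\lambda_i+\tau_{i+1}\,d\chi$, which proves (2). On a $\mu$-null open interval all the $\lambda_i$ vanish, so $\tau_m,\tau_{m-1},\dots,\tau_0$ vanish in turn. This is (3).

For the converse, define the $\lambda_i$ from $g$. Put $\tau_0=h$ and
\[
\tau_{i+1}(t)=\lambda_i((-\infty,t])-\int_{-\infty}^t\tau_i\,ds\qquad(i<m).
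\]
If $T$ lies to the right of $I\cup\supp h$, then \eqref{EQprod} and the hypothesis give
\[
\sum_{i=1}^m\tau_i(T)v^{(i-1)}(T)=\int_{(-\infty,T]}v^{(m)}\,(\tau_m\,dt-d\lambda_m).
\]
Polynomials of degree less than $m$ show that all $\tau_i(T)$ vanish. Arbitrary polynomials then show that $\lambda_m=\tau_m\,dt$.
\end{proof}

The majorant enters through the following estimate.

\begin{lemma}\label{LMdom}
Let $\tau$ be an $m$-flux with $\tau_0\geq0$ and density $g$, and suppose that all the $\lambda_i$ are carried by a Borel set $A$. Then, for every polynomial $v$,
\[
\int|v|\,\tau_0\,dt\leq C_0\,\|g\|_{X_m^*}\|v\|_{m,A},\qquad C_0=C_0(m,p,|I|).
\]
\end{lemma}

\begin{proof}
For $m=0$ this is H\"older's inequality. Let $m\geq1$. The flux vanishes outside $I$. By Hermite interpolation, extend $v|_I$ to a piecewise polynomial $C^m$ function which vanishes outside $[a-1,b+1]$. Let $u$ be its majorant from Lemma~\ref{LMmaj}. Then
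\[
\int|v|\tau_0\,dt\leq\int u\tau_0\,dt=\sum_{i=0}^m\int u^{(i)}d\lambda_i
\leq C\sum_{i<m}\int\Big(\eta+\sum_{l<m}|v^{(l)}|\Big)d|\lambda_i|+3^m\int|v^{(m)}|\,d|\lambda_m| .
\]
In the last term the a.e.\ bound is enough, because $\lambda_m=\tau_m\,dt$. Let $\eta\to0$ and apply H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROtest}]
Suppose that $v\mapsto\int_x^yv\,dt$ is bounded. The Hahn--Banach theorem and Lemma~\ref{LMflux} give an $m$-flux with source $1_{[x,y)}$. Then Lemma~\ref{LMdom} gives \eqref{EQrel}. The other implication is trivial.
\end{proof}

\begin{lemma}\label{LMlocal}
Let $\tau$ be an $m$-flux with $m\geq1$, and write $\hat\tau=(\tau_1,\dots,\tau_m)$. If $\hat\tau(t+)\neq0$, then $t\sim_{m-1}t+\delta$ for some $\delta>0$. If $\hat\tau(t-)\neq0$, then $t-\delta\sim_{m-1}t$ for some $\delta>0$. In particular, at every $t\notin O_{m-1}$ at least one of $\hat\tau(t\pm)$ is zero.
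\end{lemma}

\begin{proof}
The two cases are symmetric. We may assume that $\tau_j(t+)>0$ for some $j\geq1$. Choose $c,\delta>0$ such that $\tau_j\geq c$ on $[t,t+\delta]$. If $t$ is an atom of $\mu$, put $A=\{t\}$. Otherwise $\tau_j$ is continuous at $t$, so we may assume that $\tau_j\geq c$ on $[t-\delta,t+\delta]$, and we put $A=(t-\delta,t)$. Let $A'=(t,t+\delta)$. By Lemma~\ref{LMflux}(3), both sets have positive $\mu$-measure. Define
\[
\chi(s)=\frac{\mu(A\cap(-\infty,s])}{\mu(A)}-\frac{\mu(A'\cap(-\infty,s])}{\mu(A')} .
\]
Then $(\chi\tau_j,\dots,\chi\tau_m)$ is an $(m-j)$-flux. Its source is nonnegative, and is at least $c/2$ on some $[t,t+\delta']$ with $\delta'>0$. By Lemma~\ref{LMdom}, $t\sim_{m-j}t+\delta'$. The assertion follows from \textbf{(N)}.
\end{proof}

\begin{lemma}\label{LMK}
Let $x<y$ and $x\sim_my$, and put $K=[x,y]\setminus O_{m-1}$. Let $w=w_\nu$ if $m=0$, and $w=w_\mu$ if $m\geq1$. Then $\int_Kw^{1-q}dt<\infty$. In particular, $w>0$ a.e.\ on $K$.
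\end{lemma}

\begin{proof}
Take an $m$-flux with source $1_{[x,y)}$. Then $\tau_1=0$ on $K$ apart from a countable set. This follows from Lemma~\ref{LMlocal} if $m\geq1$, and holds by convention if $m=0$. So $\tau_1'=0$ a.e.\ on $K$. Comparing the absolutely continuous parts in \eqref{EQflux} for $i=0$, we find $g_0w=1$ a.e.\ on $K$. Hence $\int_Kw^{1-q}dt=\int_K|g_0|^qw\,dt<\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM21}}

\subsubsection{Proof of necessity}

Let $f_n$ be polynomials with $f_n\to F$ in $X_k$. Then $(f_n^{(j)})$ is a Cauchy sequence for $\|\cdot\|_{k-j}$. It is therefore Cauchy in $L^1$ on each compact subinterval of a $(k-j)$-interval. There are only countably many such intervals. After passing to a subsequence, we may assume that $f_n^{(j)}$ converges a.e.\ on all of them, and also that it converges to $F_j$ $\mu$-a.e.\ for $j<k$, and $\nu$-a.e.\ for $j=k$. Let $u_j$ be the limit of $f_n^{(j)}$ where a finite limit exists, and $0$ elsewhere.

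Let $j\geq1$ and let $J$ be a $(k-j)$-interval. By \textbf{(P)}, $f_n^{(j-1)}$ converges at some $t_0\in J$. Hence it converges at every $t\in J$, and $u_{j-1}(t)=u_{j-1}(t_0)+\int_{t_0}^tu_j\,ds$. This proves \eqref{EQadm}.

\subsubsection{Proof of \eqref{EQconv}}

We use induction on $k$. The sequence $(f_n)$ is Cauchy in $L^1(x,y)$, so it is enough to find a subsequence which converges to $u_0$ a.e.\ on $[x,y]$. Choose one which converges to $u_0$ $\mu$-a.e., or $\nu$-a.e.\ if $k=0$. By Lemma~\ref{LMK} it converges to $u_0$ a.e.\ on $[x,y]\setminus O_{k-1}$. This settles the case $k=0$.

Let $k\geq1$. The string $(u_1,\dots,u_k)$ satisfies the conditions \eqref{EQadm} of order $k-1$, and $f_n'\to(F_1,\dots,F_k)$ in $X_{k-1}$. By the induction hypothesis, $f_n'\to u_1$ in $L^1$ on compact subintervals of each $(k-1)$-interval $J$. By \textbf{(P)}, our subsequence converges to $u_0$ at some point of $J$. By \eqref{EQadm} it converges to $u_0$ on all of $J$, and hence on all of $O_{k-1}$.

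\subsubsection{Proof of sufficiency}

Again we use induction on $k$, starting from $H_0=L^p(\nu)$. Let $k\geq1$ and suppose that \eqref{EQadm} holds. By the Hahn--Banach theorem we must show that $\langle F,g\rangle=0$ for every $g\in X_k^*$ which annihilates the polynomials. By Lemma~\ref{LMflux}, such a $g$ is the density of a $k$-flux $\tau$ with $\tau_0=0$. The idea is to truncate this flux instead of truncating $F$.

\medskip\noindent\textbf{Step 1:} Truncation of the flux.

Regard $\hat\tau=(\tau_1,\dots,\tau_k)$ and $\hat\lambda=(\lambda_0,\dots,\lambda_{k-1})$ as column vectors. Let $D$ be the shift matrix, $D(z_1,\dots,z_k)=(0,z_1,\dots,z_{k-1})$. Then $d\hat\tau+D\hat\tau\,dt=\hat\lambda$, so the function $z(t)=e^{tD}\hat\tau(t)$ satisfies $dz=e^{tD}\hat\lambda$. For $\varepsilon>0$ put
\[
\chi_\varepsilon=(1-\varepsilon/|z|)_+,\qquad z^\varepsilon=\chi_\varepsilon z,\qquad\tau^\varepsilon=\chi_\varepsilon\tau,
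\]
where $|z|$ is the Euclidean norm and $\chi_\varepsilon=0$ where $z=0$. The map $z\mapsto(1-\varepsilon/|z|)_+z$ is $1$-Lipschitz on $\R^k$. Thus $z^\varepsilon$ has bounded variation, and $|dz^\varepsilon|\leq|dz|$ as measures. The measures \eqref{EQflux} attached to $\tau^\varepsilon$ are given by
\[
\hat\lambda^\varepsilon=e^{-tD}dz^\varepsilon,\qquad\lambda_k^\varepsilon=\chi_\varepsilon\lambda_k .
\]
Consequently $|\hat\lambda^\varepsilon|\leq C\sum_{i<k}|g_i|\,\mu$, with $C$ independent of $\varepsilon$. So $\tau^\varepsilon$ is a $k$-flux with source $0$, and its density $g^\varepsilon$ is bounded in $X_k^*$.

As $\varepsilon\to0$, $\tau^\varepsilon\to\tau$ uniformly. Hence $\lambda_i^\varepsilon\to\lambda_i$ as distributions, and therefore $g^\varepsilon\to g$ weakly. It remains to prove that $\langle F,g^\varepsilon\rangle=0$ for each $\varepsilon$.

\medskip\noindent\textbf{Step 2:} The support of the truncated flux.

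Fix $t\in\R$. If $\hat\tau(t+)=0$, then $\tau^\varepsilon=0$ on some $[t,t+\delta)$. Otherwise some $[t,t+\delta]$ lies in a $(k-1)$-interval, by Lemma~\ref{LMlocal}. In the same way, either $\tau^\varepsilon=0$ on some $(t-\delta,t)$, or some $[t-\delta,t]$ lies in a $(k-1)$-interval. Thus, near $t$, the set $\{\tau^\varepsilon\neq0\}$ is empty or is contained in a compact subinterval of one $(k-1)$-interval.

By compactness, finitely many such subintervals cover $\{\tau^\varepsilon\neq0\}$. Merge those which meet. We obtain disjoint compact intervals $L_1,\dots,L_r$, each contained in a $(k-1)$-interval, outside which $\tau^\varepsilon$ vanishes.

\medskip\noindent\textbf{Step 3:} Integration by parts.

By the induction hypothesis there are polynomials $v_n\to(F_1,\dots,F_k)$ in $X_{k-1}$. By \eqref{EQconv}, $v_n\to u_1$ in each $L^1(L_i)$. Lemma~\ref{LMflux}(1), applied to the tail $(\tau_1^\varepsilon,\dots,\tau_k^\varepsilon)$, gives
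\[
\sum_{j=1}^k\int F_j\,d\lambda_j^\varepsilon=\lim_{n\to\infty}\int v_n\tau_1^\varepsilon\,dt=\sum_{i=1}^r\int_{L_i}u_1\tau_1^\varepsilon\,dt .
\]
On $L_i$ the function $u_0$ is absolutely continuous with derivative $u_1$, and $\tau_1^\varepsilon$ vanishes just outside $L_i$. So the right side equals
\[
-\sum_{i=1}^r\int_{L_i}u_0\,d\tau_1^\varepsilon=-\int F_0\,d\lambda_0^\varepsilon .
\]
Hence $\langle F,g^\varepsilon\rangle=0$, and Theorem~\ref{THM21} is proved.\qed

\section{The intervals and their consequences}\label{SEC3}

\subsection{How the intervals merge}

For $m\geq1$ and a bounded open interval $G$, define the \emph{resistance}
\[
\rho_m(G)=\sup\Big\{\Big(\int_G|v|\,dt\Big)^q:\ v\text{ a polynomial},\ \|v\|_{m,\overline G}\leq1\Big\}.
\]
It depends only on the measures on $\overline G$. The next theorem says that resistances add in series. It has the same shape as the scale-connection of Li and Ying \cite[\S3]{LY17}, which concerns first-order quadratic forms.

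\begin{theorem}\label{THMseries}
Let $x<y$. Then $x\sim_0y$ if and only if $\int_x^yw_\nu^{1-q}dt<\infty$.

Let $m\geq1$ and $x,y\notin O_{m-1}$, and let $G_1,G_2,\dots$ be the components of $O_{m-1}\cap(x,y)$. Then $x\sim_my$ if and only if
\begin{equation}\label{EQseries}
\int_{[x,y]\setminus O_{m-1}}w_\mu^{1-q}\,dt+\sum_n\rho_m(G_n)<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Sufficiency follows from H\"older's inequality, since no point belongs to more than two of the sets $\overline{G_n}$. Necessity of the integral conditions is Lemma~\ref{LMK}.

To bound the series, take an $m$-flux $\tau$ with source $1_{[x,y)}$ and density $g$. Let $G=(e,e')$ be one of the $G_n$, and consider $1_{[e,e')}\tau$. Its measures \eqref{EQflux} agree with those of $\tau$ on $G$ and vanish outside $\overline G$. At $e$ the first $m$ of them have the masses $\hat\tau(e+)$. Since $e\notin O_{m-1}$, Lemma~\ref{LMlocal} shows that this vector is either zero or the whole jump of $\hat\tau$ at $e$. The corresponding statement holds at $e'$.

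Hence $1_{[e,e')}\tau$ is an $m$-flux with source $1_{[e,e')}$. Its density is $1_Ag$ for some set $A$ with $G\subset A\subset\overline G$. Lemma~\ref{LMdom} gives $\rho_m(G)\leq C_0^q\|1_{\overline G}\,g\|^q_{X_m^*}$. Summing, we obtain $\sum_n\rho_m(G_n)\leq2C_0^q\|g\|^q_{X_m^*}$.
\end{proof}

\begin{example}\label{EXCantor}
Let $K\subset[0,1]$ be the middle-thirds Cantor set, with gaps $G_n$ of lengths $\ell_n$. Write $d=\dist(\cdot,K)$ and fix $\beta\geq p-1$. We compare two weights on $[0,1]$ which are proportional on every gap. In both cases we take $\mu=\nu=w\,dt$, and the $0$-intervals are the open gaps.
\begin{itemize}
\item[(1)] Let $w=d^\beta$. Testing with $v=1$ gives $\rho_m(G_n)\geq c\,\ell_n^{1-\beta(q-1)}\geq c>0$. Between two points of $K$ which are not the ends of one gap there are infinitely many gaps. So Theorem~\ref{THMseries} and induction give $O_m=\bigcup_nG_n$ for all $m$. The Cantor function, with all derivatives equal to zero, therefore belongs to every $H_k$.

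\item[(2)] Let $w=(d/\ell_n)^\beta$ on $G_n$, and let $m$ satisfy $\beta<(m+1)p-1$. Put $r(t)=\min(t,1-t)$. Taylor's formula gives
\[
\int_0^1|v|\,dt\leq C\int_0^1r^m|v^{(m)}|\,dt+C\sum_{i<m}\int_{1/4}^{3/4}|v^{(i)}|\,dt .
\]
Since $r^{mq-\beta(q-1)}$ is integrable, H\"older's inequality and scaling yield $\rho_m(G_n)\leq C\ell_n$. Summing over the gaps shows that $[0,1]$ is a single $m$-interval.

For instance, take $k=p=2$ and $\beta=1$. Then $H_2$ consists exactly of the absolutely continuous functions on $[0,1]$ whose derivative is locally absolutely continuous on each gap and whose norm is finite. The Cantor function is now excluded. Conditions imposed only across isolated singular points, as in \cite{RARP1,RS08}, do not exclude it.
\end{itemize}
\end{example}

\subsection{Jumps}

The following alternative answers the question of \cite{B19} without any hypothesis on the weight.

\begin{corollary}\label{CORjump}
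Let $k\geq1$ and $\mu(\{x_0\})=0$. Exactly one of the following holds.
\begin{itemize}
\item[(1)] For some $\delta>0$ the functional $v\mapsto\int_{x_0-\delta}^{x_0+\delta}v\,dt$ is bounded for $\|\cdot\|_{k-1}$. In this case $F_0$ has an absolutely continuous representative near $x_0$ for every $F\in H_k$.
\item[(2)] The step $(1_{(x_0,\infty)},0,\dots,0)$ belongs to $H_k$.
\end{itemize}
\end{corollary}

\begin{proof}
By Proposition~\ref{PROtest}, the condition in (1) means that $x_0\in O_{k-1}$. In that case Theorem~\ref{THM21} gives the representative, and \textbf{(P)} rules out (2). If $x_0\notin O_{k-1}$, then one of $1_{(x_0,\infty)}$ and $1_{[x_0,\infty)}$ is constant on every $(k-1)$-interval. Theorem~\ref{THM21} then gives (2).
\end{proof}

\subsection{Hamza's theorem in every order}

Call $\|\cdot\|_k$ \emph{closable} if $F\mapsto F_0$ is injective on $H_k$. This means that the completion is a space of functions in $L^p(\mu)$.

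\begin{theorem}\label{THMHamza}
Consider the following conditions.
\begin{itemize}
\item[(1)] $\nu$ is absolutely continuous, and $w_\nu=0$ a.e.\ outside $O_0$.
\item[(2)] The singular part of $\mu$ is carried by the union of the $0$-intervals, and $w_\mu=0$ a.e.\ outside $O_1$.
\end{itemize}
Then $\|\cdot\|_1$ is closable if and only if (1) holds. For $k\geq2$, $\|\cdot\|_k$ is closable if and only if both (1) and (2) hold.
\end{theorem}

\begin{proof}
If (1) fails, there is a Borel set $A$ such that $\nu(A)>0$ and $A\cap O_0$ is Lebesgue null. By Theorem~\ref{THM21}, $(0,\dots,0,1_A)$ is a nonzero element of $H_k$. If $k\geq2$ and (2) fails, there is a Borel set $A$ with $\mu(A)>0$ which misses all $0$-intervals and meets $O_1$ in a Lebesgue null set. Then $(0,\dots,0,1_A,0)$ is a nonzero element of $H_k$. This proves necessity.

Conversely, let $F\in H_k$ with $F_0=0$, and take representatives satisfying \eqref{EQadm}. By continuity and \textbf{(P)}, $u_0=0$ on every $(k-1)$-interval. Hence $u_1=0$ a.e.\ on $O_{k-1}$. If $k\geq2$, continuity and \textbf{(N)} then give $u_1=0$ on every $(k-2)$-interval. Continuing in this way, we find that $u_j=0$ a.e.\ on $O_{k-j}$ for $1\leq j\leq k$, and that $u_j=0$ on every $(k-j-1)$-interval for $j<k$.

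In particular, for $1\leq j<k$ the function $u_j$ vanishes on all $0$-intervals and a.e.\ on $O_1$. So $F_j=0$ by (2). Finally $u_k=0$ a.e.\ on $O_0$, so $F_k=0$ by (1).
\end{proof}

For $k=1$ and $p=2$ this is Hamza's condition. For $k\geq2$ the answer does not depend on $k$.

\section{Unequal weights}\label{SEC4}

We used the common measure $\mu$ on the lower derivatives in the truncation of fluxes, which mixes the measures $\lambda_0,\dots,\lambda_{k-1}$. This is not a defect of the method. If $f$ and $f'$ carry different weights, then even a single singular endpoint can impose a condition of a new kind.

\begin{theorem}\label{THMcounter}
Let $k\geq2$. There are continuous, positive, integrable weights $w_0\geq w_1=w_2\geq\dots\geq w_k$ on $(0,1]$ and a function $u\in C^\infty((0,1])$ with the following properties. The norm \eqref{EQ1} of $u$, with $\mu_j=w_j\,dt$, is finite, but $u$ is not a limit of polynomials in this norm. Moreover, for the pair $\mu=\nu=w_1\,dt$, the only $0$-interval and the only $1$-interval is $(0,1]$.
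\end{theorem}

For $k=2$ the function $u$ therefore satisfies all the conditions \eqref{EQadm} without belonging to the completion. In particular, the polynomials are not dense in the weighted Sobolev space of Kufner and Opic \cite{KO84} for these weights.

\begin{proof}
Put $y_n=4^{-n}$ and $z_n=\frac34y_n$. Let $\bar u$ be linear on each $[y_{n+1},y_n]$, with $\bar u(y_n)=(-2)^n$. Let
\[
\bar s(t)=-(-2)^{-n}(t-y_n)\qquad\text{on }[z_n,z_{n-1}]\cap(0,1],\quad n\geq0 .
\]
Both functions are continuous. The corners of $\bar u$ are zeros $y_n$ of $\bar s$, and the corners of $\bar s$ are the zeros $z_n$ of $\bar u$. Hence the Wronskian $\bar s\bar u'-\bar s'\bar u$ is constant, and its value at $y_n$ is $1$.

Smooth the corners at $y_n$ and $z_n$ by convolution with an even nonnegative kernel of radius $\varepsilon_n=16^{-n}/10$. This changes the functions only in disjoint neighbourhoods of the corners. Then multiply the smoothed $\bar s$ by a smooth function equal to $1$ on $(0,1/2]$ and to $0$ near $1$. Call the resulting functions $u$ and $s$.

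On $[y_{n+1},y_n]$ we have, up to constant factors,
\[
|u|\lesssim2^n,\qquad|u'|\lesssim8^n,\qquad|s|\lesssim8^{-n},\qquad|s'|\lesssim2^{-n}.
\]
In the neighbourhood of $y_n$ we have $\int|u''|\lesssim8^n$ and $|s|\lesssim2^{-n}\varepsilon_n$. In the neighbourhood of $z_n$ we have $\int|s''|\lesssim2^{-n}$ and $|u|\lesssim8^n\varepsilon_n$. Since $\sum4^n\varepsilon_n<\infty$, it follows that
\begin{equation}\label{EQfinite}
\int_0^1|s|\,Y\,dt+\int_0^1|s''|\,(1+|u|)\,dt<\infty,\qquad Y:=1+|u|+|u'|+|u''| .
\end{equation}
Define
\[
w_1=w_2=(|s|+Y^{-1})\,Y^{1-p},\qquad w_0=w_1+|s''|\,(1+|u|)^{1-p},
\]
and $w_j=w_2\,(1+\sum_{i=3}^k|u^{(i)}|)^{-p}$ for $3\leq j\leq k$. By \eqref{EQfinite}, these weights are integrable and $u$ has finite norm. Also
\[
|s|^qw_2^{1-q}\leq|s|\,Y,\qquad|s''|^qw_0^{1-q}\leq|s''|\,(1+|u|).
\]
So the functional
\[
\Phi(f)=\int_0^1(sf''-s''f)\,dt=-\lim_{t\downarrow0}\,(sf'-s'f)(t)
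\]
is bounded for the norm \eqref{EQ1}. It vanishes on polynomials, because $s$ and $s'$ tend to $0$ at $0$. On the other hand, letting $t\downarrow0$ outside the smoothing neighbourhoods gives $\Phi(u)=-1$. Hence $u$ is not a limit of polynomials.

For the last assertion, note that any two points of $(0,1]$ are $\sim_0$-equivalent, since $w_1$ is continuous and positive. By \textbf{(N)} it remains to show that $0\not\sim_1 1$. For $n\geq1$ let $t_n$ be a zero of $u'$ in the smoothing neighbourhood of $y_n$, and put $v_n=u'1_{[t_n,1]}$. These functions are Lipschitz on $[0,1]$, so \eqref{EQrel} would extend to them by approximation. The norms $\|v_n\|_1$ are bounded, whereas $\int_0^1|v_n|\,dt\to\infty$ because $u$ is unbounded. So \eqref{EQrel} fails on $[0,1]$.
\end{proof}

\end{document}
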